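\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\supp}{supp}

\title[Unique Continuation for Sublinear Schr\"odinger Equations]{Unique Continuation from Two Times for Sublinear Schr\"odinger Equations}
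\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast a solution of the focusing Schr\"odinger equation with the sublinear nonlinearity $|u|^{q-2}u$, $1\leq q<2$, can decay in $\R^n$ at two different times. In every dimension we show that a sufficiently fast algebraic decay forces a finite energy solution to vanish. If $q\geq 2-\frac{2}{n}$, or if the solution is radial, we obtain the critical rate $|x|^{-2/(2-q)}$. For $n\geq 2$ we further prove that nontrivial radial solutions of finite energy exist if and only if $q>\frac{2n}{n+2}$. The proofs combine a nonlinear Carleman estimate with a non-concentration estimate whose weight solves a Monge--Amp\`ere equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the spatial decay of solutions to Schr\"odinger equations with a \emph{sublinear} nonlinearity. A free Schr\"odinger wave cannot be strongly localized at two different times. More generally, an evolution equation has the \emph{unique continuation property from two times} if every solution $u$ for which $u(0,\cdot)$ and $u(T,\cdot)$ decay sufficiently fast is identically zero. One would like to know which equations have this property and what the critical rate of decay is.

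For the free equation the critical rate is Gaussian, by Hardy's uncertainty principle. For nonlinear equations the first results concerned the support of the solution. Zhang \cite{Z97} treated the one-dimensional cubic equation by inverse scattering, and Bourgain \cite{B97} considered solutions which have compact support during a time interval. Kenig--Ponce--Vega \cite{KPV03} and Ionescu--Kenig \cite{IK04} used \emph{Carleman estimates} to reduce the assumption to two times for general classes of nonlinearities. Escauriaza, Kenig, Ponce and Vega then replaced support conditions by decay conditions and reached the sharp Gaussian threshold for suitable potentials \cite{EKPV08,EKPV10}; see also the survey \cite{EKPV12}. More recently, uniqueness has been derived from discrete sets of zeros at two times \cite{KR22,JPR26}.

The model equation for this theory is
\begin{align}
\label{eq:model}
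i\p_t u+\D u\pm|u|^{q-2}u=0
\end{align}
with a \emph{superlinear} power $q>2$. There $|u|^{q-2}$ is a potential which is small where $u$ is small, so the nonlinearity can be treated as a perturbation near spatial infinity. For $q<2$ the opposite is true: the faster $u$ decays, the larger this potential becomes. None of the above results applies, and unique continuation can in fact fail. Throughout the article we write
\begin{align*}
\gamma:=\frac{2}{2-q}\in[2,\infty),\qquad q\in[1,2).
\end{align*}
For $n=1$ the function
\begin{align*}
u(t,x)=\left\{\begin{array}{ll}
(\gamma(\gamma-1))^{-\gamma/2}\,e^{-i\gamma^2t}(\cos x)^{\gamma}&\mbox{ for }|x|<\pi/2,\\
0&\mbox{ for }|x|\geq\pi/2,
\end{array}\right.
\end{align*}
solves \eqref{eq:model} with the minus sign and has compact support at all times. B\'egout and D\'iaz \cite{BD12,BD14,BD25} have constructed compactly supported stationary and self-similar solutions for many sublinear Schr\"odinger equations with complex coefficients and source terms, including the saturated case $q=1$.

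For elliptic equations it is known that the other sign restores unique continuation. This was discovered by Soave and Weth \cite{SW18}. Strong unique continuation was proved by Soave and Terracini \cite{ST18}, who identified $\gamma$ as the maximal order of vanishing, and by R\"uland \cite{R18}, who included the sublinear term in the principal part of a Carleman estimate. Parabolic versions can be found in \cite{BM20,AB20}. For the Schr\"odinger equation \eqref{eq:model} with the plus sign, to our knowledge, it was not even known whether a nontrivial solution can have compact support at two times.

We show that it cannot. The equation turns out to be much more rigid than the linear one, since an \emph{algebraic} rate of decay already implies $u\equiv0$. For small $q$ the resulting tails are too heavy to have finite energy, which leads to a lower critical exponent for the existence of radial solutions.

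\subsection{The results}
We set $f_q(z):=|z|^{q-2}z$ for $z\in\C\setminus\{0\}$ and $f_q(0):=0$, and consider
\begin{align}
\label{eq:main}
i\p_tu+\D u+f_q(u)=Vu\mbox{ in }(0,T)\times\R^n.
\end{align}
The potential may be complex valued and time dependent. We always assume:
\begin{itemize}
\item[(V)] $V$ is bounded and $K(R):=\|V\|_{L^\infty((0,T)\times\{|x|>R\})}\rightarrow0$ as $R\rightarrow\infty$.
\end{itemize}
The main case is $V=0$. We work with weak solutions, and assume neither uniqueness nor conservation of energy.

\begin{defi}
\label{defi:sol}
Let $e(u):=|\nabla u|^2+|u|^q$. A finite energy solution is a function $u\in C([0,T];L^2(\R^n))$ with $e(u)\in L^1((0,T)\times\R^n)$ which satisfies \eqref{eq:main} in the sense of distributions.
\end{defi}

\subsubsection{Unique continuation and existence}
For $d\geq1$ let
\begin{align*}
\kappa_d:=\max\Big\{2\gamma-d,\ \frac{2\gamma+d}{3}\Big\}.
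\end{align*}
Thus $\kappa_n=2\gamma-n$ precisely if $q\geq2-\frac2n$, which is always the case for $n\leq2$.

\begin{thm}
\label{thm:UCP}
Let $n\geq1$, $q\in[1,2)$ and let (V) hold. Let $u$ be a finite energy solution of \eqref{eq:main} and assume that we are in one of the following cases:
\begin{itemize}
\item[(a)] $\kappa=\kappa_n$,
\item[(b)] $\kappa=2\gamma-n$ and $u$ is radial in $x$.
\end{itemize}
There is a constant $c_0=c_0(n,q)>0$ such that if
\begin{align}
\label{eq:decay}
\limsup_{R\rightarrow\infty}R^{\kappa}\int\limits_{|x|>R}\big(|u(0,x)|^2+|u(T,x)|^2\big)dx\leq c_0\,T^{\gamma+\frac{n+\kappa}{2}},
\end{align}
then $u\equiv0$.
\end{thm}

In particular, if $q\geq2-\frac2n$ or if $u$ is radial, a nontrivial solution can be $o(|x|^{-2/(2-q)})$ at no more than one time. In all remaining cases the same is true with $o(|x|^{-(2n+\gamma)/3})$. The first of these rates cannot be improved:

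\begin{example}
\label{ex:sharp}
Let $q>\frac{2n}{n+2}$, i.e. $2\gamma-n>2$. Let $\ell\geq1$ solve $\ell''=4\ell^{n/\gamma-1}$ with $\ell(0)=1$, $\ell'(0)=0$. This solution is global because $n/\gamma<2$. Let $S'=\ell^{n/\gamma}$, $U(y)=(1+|y|^2)^{-\gamma/2}$ and
\begin{align*}
u(t,x):=\ell^{-n/2}\exp\Big(i\frac{\ell'|x|^2}{4\ell}+iS\Big)U\Big(\frac{x}{\ell}\Big).
\end{align*}
With $V:=\ell^{-2}(\D U/U)(x/\ell)$ we have
\begin{align*}
(i\p_t+\D)u=\Big(V-S'-\frac{\ell''|x|^2}{4\ell}\Big)u,\qquad |u|^{q-2}=\ell^{n/\gamma}\Big(1+\frac{|x|^2}{\ell^2}\Big).
\end{align*}
Hence $u$ is a smooth radial finite energy solution of \eqref{eq:main} with a real potential $|V|\leq C(1+|x|^2)^{-1}$. At every time it decays like $|x|^{-\gamma}$, so the left hand side of \eqref{eq:decay} is finite for $\kappa=2\gamma-n$.
\end{example}

The restriction on $q$ in this example is necessary.

\begin{thm}
\label{thm:exist}
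Let $n\geq2$, $q\in[1,2)$ and $T>0$.
\begin{itemize}
\item[(a)] If $q\leq\frac{2n}{n+2}$ and (V) holds, every radial finite energy solution of \eqref{eq:main} vanishes identically. If $n=2$ and $q=1$, this is true without radial symmetry.
\item[(b)] If $q>\frac{2n}{n+2}$ and $V=0$, then for every $u_0\in H^1(\R^n)$ with $|x|u_0\in L^2(\R^n)$ there is a finite energy solution with $u(0)=u_0$. It can be chosen radial if $u_0$ is radial.
\end{itemize}
\end{thm}

In terms of the power $p=q-1$ the threshold is $p=\frac{n-2}{n+2}$, the reciprocal of the energy critical power. Part (b) follows from a standard compactness argument and serves to show that part (a) is sharp. Algebraic tails and non-existence are familiar from fast diffusion equations \cite{HP85,V92}. There they concern nonnegative solutions of an equation with a comparison principle, which \eqref{eq:main} does not have.

\begin{rmk}
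For $n\geq3$ and $q<2-\frac2n$ we do not know whether the exponent in Theorem \ref{thm:UCP}(a) is optimal, nor whether the symmetry assumption in Theorem \ref{thm:exist}(a) can be removed. As in \cite{EKPV10}, the example which shows sharpness has a nonzero potential. We do not prove that the rate $|x|^{-\gamma}$ is attained for $V=0$.
\end{rmk}

\subsubsection{The non-concentration estimate}
In the balance of momentum the sublinear term acts as a positive pressure proportional to $|u|^q$. Where $u$ is small, this is much larger than the density $|u|^2$, so a thin tail should be driven outwards. The difficulty is that a small mass need not have a small amplitude: it could gather in small regions, where it exerts little pressure. Our main estimate limits this possibility. We state it in dimension $d$ and with a drift, so that it also applies to the radial form of \eqref{eq:main}.

\begin{thm}
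\label{thm:local}
Let $d\geq1$, $q\in[1,2)$, $\Lambda\geq0$ and $L\geq1$. Set $Q:=(-1,1)\times B_L$ and $Q':=(-\frac12,\frac12)\times B_{L/2}$, where $B_L\subset\R^d$ is the ball of radius $L$ centered at zero. Suppose that $u,\nabla u\in L^2(Q)$ and
\begin{align*}
i\p_tu+\D u+W\cdot\nabla u+f_q(u)=Vu\mbox{ in }Q,
\end{align*}
where $|V|\leq1$ and $W\in C^\infty(B_L;\R^d)$ satisfies $L|W|+L^2|\nabla W|\leq\Lambda$. Then
\begin{align*}
\int\limits_{Q'}|u|^2\,dx\,dt\leq C\,\E\,(L^{\kappa_d}\E)^{\theta},\qquad\E:=\int\limits_{Q}\big(|u|^2+L^{-2}e(u)\big)dx\,dt,
\end{align*}
with constants $\theta=\theta(d,q)>0$ and $C=C(d,q,\Lambda)$.
\end{thm}

We prove this by testing the balance laws with the gradient of a solution to a periodic Monge--Amp\`ere equation. This device is due to Serre \cite{S18}, who introduced it for positive semidefinite stress tensors. The stress tensor of the Schr\"odinger equation is not of this type, because of its dispersive part. In Lemma \ref{lem:MA} we show that the dispersive part nevertheless makes a positive contribution if the right hand side of the Monge--Amp\`ere equation is proportional to $|u|^2$.

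\subsection{Outline of the article}
Section \ref{sec:prelim} contains the balance laws and a weighted identity. In Section \ref{sec:Carl} we use this identity to prove a Carleman estimate, which excludes solutions with compact support. In Section \ref{sec:proofs} we reduce Theorems \ref{thm:UCP} and \ref{thm:exist}(a) to this situation with the help of Theorem \ref{thm:local}, and we prove Theorem \ref{thm:exist}(b). The proof of Theorem \ref{thm:local}, which depends only on Section \ref{sec:prelim}, is given in Section \ref{sec:local}.

\section{Preliminaries}
\label{sec:prelim}

The operators $\nabla$, $\nabla^2$, $\di$ and $\D$ act in the space variables, while $D^2$ is the Hessian in $(t,x)$. Repeated indices are summed. Latin indices refer to the space variables and Greek ones to all variables. Norms without a subscript are $L^2$ norms. We set
\begin{align*}
c_q:=\frac{2(2-q)}{q}>0
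\end{align*}
and note that $q\gamma=2\gamma-2$. If $u$ solves \eqref{eq:main}, then so does
\begin{align}
\label{eq:scaling}
\lambda^{-\gamma}u(t_0+\lambda^2t,x_0+\lambda x),
\end{align}
with the potential $\lambda^2V(t_0+\lambda^2t,x_0+\lambda x)$.

\begin{lem}[Balance laws]
\label{lem:balance}
Let $O\subset\R^{1+d}$ be open. Assume that $w$, $\nabla w$ and $h:=(i\p_t+\D)w$ are in $L^2_{loc}(O)$, and let $J:=2\Imm(\bar w\nabla w)$. Then in the sense of distributions
\begin{align}
\label{eq:mass}
\p_t|w|^2+\di J&=2\Imm(\bar wh),\\
\label{eq:momentum}
\p_tJ_k+4\p_j\Ree(\p_j\bar w\,\p_kw)-\p_k\D|w|^2&=4\Ree(\bar h\,\p_kw)-2\p_k\Ree(\bar hw).
\end{align}
\end{lem}

\begin{proof}
For smooth $w$ we insert $\p_tw=i(\D w-h)$ into $\p_t|w|^2=2\Ree(\bar w\p_tw)$ and into
$\p_tJ_k=4\Imm(\p_t\bar w\,\p_kw)+2\p_k\Imm(\bar w\p_tw)$. In general we mollify $w$ in $(t,x)$. Every term is a product of two factors which converge in $L^2_{loc}$, or a derivative of such a product.
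\end{proof}

The chain rule gives $\nabla|u|^q=q\Ree(\overline{f_q(u)}\nabla u)$, also for $q=1$. For $w=u$ the part $-f_q(u)\in L^2_{loc}$ of $h$ therefore contributes $-c_q\p_k|u|^q$ to the right hand side of \eqref{eq:momentum}, and nothing to \eqref{eq:mass}.

For a real function $\Phi(t,x)$ we write $Zw:=(w,-2i\nabla w)\in\C^{1+d}$ and
\begin{align*}
\M_\Phi w&:=i(\p_t\Phi)w+2\nabla\Phi\cdot\nabla w+(\D\Phi)w,\\
\B(\Phi,w)&:=\int\big(D^2\Phi\,Zw\cdot\overline{Zw}-|w|^2\D^2\Phi\big)dx\,dt.
\end{align*}

\begin{lem}[Weighted identity]
\label{lem:identity}
Let $u$, $\nabla u$ and $(i\p_t+\D)u$ be in $L^2_{loc}(O)$. Let $\chi,\Phi\in C^\infty(O;\R)$ and assume that $w:=\chi u$ has compact support in $O$. Then
\begin{align}
\label{eq:lin_id}
\B(\Phi,w)=-2\Ree\int\overline{(i\p_t+\D)w}\;\M_\Phi w,
\end{align}
and with $g:=(i\p_t+\D)w+\chi f_q(u)$,
\begin{align}
\label{eq:identity}
\B(\Phi,w)+c_q\int\di(\chi^2\nabla\Phi)|u|^q=-2\Ree\int\bar g\,\M_\Phi w.
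\end{align}
\end{lem}

\begin{proof}
We test \eqref{eq:mass} with $\p_t\Phi$ and \eqref{eq:momentum} with $\p_k\Phi$, and add. Since
\begin{align*}
D^2\Phi\,Zw\cdot\overline{Zw}=|w|^2\p_t^2\Phi+2J\cdot\nabla\p_t\Phi+4\nabla^2\Phi\,\nabla w\cdot\nabla\bar w,
\end{align*}
this gives \eqref{eq:lin_id}. The identity \eqref{eq:identity} then follows from
\begin{align*}
\Ree\big(\chi\overline{f_q(u)}\M_\Phi w\big)=\frac2q\chi^2\nabla\Phi\cdot\nabla|u|^q+\di(\chi^2\nabla\Phi)|u|^q
\end{align*}
and an integration by parts.
\end{proof}

\begin{lem}[Transport of mass]
\label{lem:mass}
Let $u$ be a finite energy solution with $T=1$. Let $\omega:\R^n\rightarrow\R$ be bounded and Lipschitz, and assume that $|V|\leq k$ where $\omega\neq0$. Then for all $s,t\in[0,1]$
\begin{align*}
\|\omega u(t)\|\leq e^{k}\big(\|\omega u(s)\|+2\|\nabla\omega\cdot\nabla u\|_{L^2((0,1)\times\R^n)}\big).
\end{align*}
In particular, if $u$ vanishes at one time, then $u\equiv0$.
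\end{lem}

\begin{proof}
As $|u|^2$ and $J$ are integrable, we may test \eqref{eq:mass} with $\omega^2$. This yields
\begin{align}
\label{eq:mass_ode}
\Big|\frac{d}{dt}\|\omega u\|^2\Big|\leq4\|\omega u\|\|\nabla\omega\cdot\nabla u\|+2k\|\omega u\|^2,
\end{align}
and Gronwall's inequality applies. For the last statement take $\omega=1$.
\end{proof}

\section{The Carleman Estimate}
\label{sec:Carl}

We use a Gaussian weight of the type employed in \cite{EKPV08}. As in the elliptic estimate of \cite{R18}, the sublinear term is kept in the operator and produces a positive contribution.

\begin{prop}
\label{prop:Carl}
Let $u,\chi,w,g$ be as in Lemma \ref{lem:identity}, with $d=n$ and with $\chi$ depending only on $t$. Let $\tau\geq M>0$ and
$\varphi:=\tau\big(\frac12|x|^2-M(t-\frac12)^2\big)$. Then
\begin{align*}
4\tau^2\|e^{\varphi}w\|^2+4c_q\tau^2\big\|e^{\varphi}\chi\,|x|\,|u|^{q/2}\big\|^2\leq\|e^{\varphi}g\|^2.
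\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: Conjugation.} Let $\Phi:=e^{2\varphi}$ and $v:=e^{\varphi}w$. Then
\begin{align*}
\M_\Phi w=2e^{\varphi}\M_\varphi v,\qquad e^{\varphi}(i\p_t+\D)w=(i\p_t+\D)v+|\nabla\varphi|^2v-\M_\varphi v.
\end{align*}
We apply \eqref{eq:lin_id} to $(\Phi,w)$ and to $(\varphi,v)$, and use $\Ree(\bar v\M_\varphi v)=\di(|v|^2\nabla\varphi)$. This gives
\begin{align*}
\B(\Phi,w)&=4\|\M_\varphi v\|^2+2\B(\varphi,v)-4\int|\nabla\varphi|^2\di(|v|^2\nabla\varphi)\\
&=4\|\M_\varphi v\|^2+8\tau\|\nabla v\|^2-4\tau M\|v\|^2+8\tau^3\||x|v\|^2.
\end{align*}
By Heisenberg's inequality $\|\nabla v\|^2+\tau^2\||x|v\|^2\geq n\tau\|v\|^2$, we conclude that
\begin{align*}
\B(\Phi,w)\geq4\|\M_\varphi v\|^2+4\tau^2\|v\|^2.
\end{align*}

\emph{Step 2: The nonlinear term.} We have $\di(\chi^2\nabla\Phi)=\chi^2e^{2\varphi}(2n\tau+4\tau^2|x|^2)$. The right hand side of \eqref{eq:identity} is at most
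\begin{align*}
4\|e^{\varphi}g\|\|\M_\varphi v\|\leq\|e^{\varphi}g\|^2+4\|\M_\varphi v\|^2.
\end{align*}
Inserting these facts and Step 1 into \eqref{eq:identity} proves the claim.
\end{proof}

\begin{lem}[Compact support]
\label{lem:compact}
Let $u$ be a finite energy solution with $T=1$ which vanishes on $(\frac16,\frac56)\times\{|x|>r\}$ for some $r>0$. Then $u\equiv0$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty((\frac16,\frac56))$ with $\chi=1$ on $[\frac14,\frac34]$, and $M=16r^2$. Then $g=Vw+i\chi'u$. For large $\tau$ the first of these terms is absorbed in Proposition \ref{prop:Carl}, and $\|e^\varphi w\|\leq\|e^{\varphi}\chi'u\|$. On the support of $\chi'u$ we have $\varphi\leq-\tau r^2/2$, whereas $\varphi\geq-\tau r^2/4$ for $|t-\frac12|\leq\frac18$. Letting $\tau\rightarrow\infty$ shows that $u(t)=0$ for these $t$. Lemma \ref{lem:mass} completes the proof.
\end{proof}

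\section{Proof of Theorems \ref{thm:UCP} and \ref{thm:exist}}
\label{sec:proofs}

The scaling \eqref{eq:scaling} with $\lambda=\sqrt T$ multiplies the left hand side of \eqref{eq:decay} by $T^{-\gamma-(n+\kappa)/2}$. Until Section \ref{sec:existence} we may thus assume that $u$ is a finite energy solution with $T=1$. We treat the general and the radial case together. Let $\kappa$ be as in Theorem \ref{thm:UCP}(a) or (b), respectively, and set
\begin{align*}
\bar\kappa:=\max\{\kappa,2\},\qquad m(t,R):=\int\limits_{|x|>R}|u(t,x)|^2dx.
\end{align*}
The constants $c,C,\theta>0$ depend only on $n$ and $q$.

\subsection{Two estimates for the tails}
We first transfer Theorem \ref{thm:local} to annuli.

\begin{lem}
\label{lem:shell}
Let $\lambda\in(0,\frac12]$ and $L\geq1$. Let $I$ be an open interval and $\Omega=\{r_1<|x|<r_2\}$ with $r_2\leq\infty$. Denote by $I^+$ the open $\lambda^2$-neighbourhood of $I$ and by $\Omega^+$ the open $\lambda L$-neighbourhood of $\Omega$. Assume that $I^+\subset(0,1)$, that $\Omega^+\subset\{|x|>L\}$ and that $|V|\leq1$ on $I^+\times\Omega^+$. Then
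\begin{align*}
\int\limits_{I\times\Omega}|u|^2\leq C\lambda^{-C}\E\,(L^{\bar\kappa}\E)^\theta,\qquad\E:=\int\limits_{I^+\times\Omega^+}\big(|u|^2+L^{-2}e(u)\big).
\end{align*}
\end{lem}

\begin{proof}
Since $L\geq1$, it suffices to prove the bound with $\kappa$ in place of $\bar\kappa$. Choose points $(t_i,x_i)\in I\times\Omega$ such that the cylinders $Q_i=\{|t-t_i|<\lambda^2,\ |x-x_i|<\lambda L\}$ have bounded overlap and the concentric cylinders $Q_i'$ of half the height and half the radius cover $I\times\Omega$. Let $\E_i$ be the integral of $|u|^2+L^{-2}e(u)$ over $Q_i$. Theorem \ref{thm:local} with $d=n$, applied after the scaling \eqref{eq:scaling}, gives
\begin{align}
\label{eq:cell}
\int\limits_{Q_i'}|u|^2\leq C\lambda^{-C}L^{\kappa\theta}\E_i^{1+\theta}
\end{align}
with $\kappa=\kappa_n$. We sum over $i$ and use $\sum\E_i^{1+\theta}\leq(\sum\E_i)^{1+\theta}$.

If $u$ is radial, then so is $Vu$, and after setting $V=0$ on $\{u=0\}$ we may take $V$ radial. We now use the sets $Q_i=\{|t-t_i|<\lambda^2,\ ||x|-s_i|<\lambda L\}$ with $s_i\in(r_1,r_2)$. On them $|x|>L$, and $|x|$ is comparable to $s_i$. As a function of $t$ and $|x|$, the rescaled solution satisfies the equation of Theorem \ref{thm:local} with $d=1$, $W(y)=\lambda(n-1)/(s_i+\lambda y)$ and $\Lambda=2(n-1)$. When we return to integrals over $\R^n$, the factor $L^{\kappa_1}=L^{2\gamma-1}$ is replaced by $CL^{2\gamma-1}s_i^{1-n}\leq CL^{2\gamma-n}$. Hence \eqref{eq:cell} holds with $\kappa=2\gamma-n$, and we sum as before.
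\end{proof}

The energy which appears in Lemma \ref{lem:shell} will be controlled by a localized form of the virial identity \cite{G77}. Let $\Gamma\in C^5([0,\infty))$ be given by $\Gamma=0$ on $[0,1]$ and $\Gamma''(s)=(s-1)^4s^{-9/2}$ for $s\geq1$. For $s\geq1$ the functions $\Gamma'$ and $\Gamma$ are comparable to $(s-1)^5s^{-9/2}$ and $(s-1)^6s^{-9/2}$, so that $(\Gamma')^2\leq C\Gamma\Gamma''$. The convex function $\psi(x):=\Gamma(|x|/R)$ vanishes on $B_R$ and satisfies
\begin{align}
\label{eq:psi}
\psi\leq C(|x|/R)^{3/2},\qquad|\nabla^j\psi|\leq CR^{-j}\ \ (j=2,3,4),\qquad|\nabla\psi\cdot\xi|^2\leq C\psi\,\nabla^2\psi\,\xi\cdot\bar\xi
\end{align}
for $\xi\in\C^n$. With $J=2\Imm(\bar u\nabla u)$ we define
\begin{align*}
y(t):=\int\psi|u|^2dx,\quad z(t):=\int\nabla\psi\cdot J\,dx,\quad G(t):=\int\big(2\nabla^2\psi\,\nabla u\cdot\nabla\bar u+c_q|u|^q\D\psi\big)dx.
\end{align*}
A dyadic decomposition gives
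\begin{align}
\label{eq:dyadic}
c\,m(t,2R)\leq y(t)\leq C\sum_{j\geq0}2^{3j/2}m(t,2^jR).
\end{align}

\begin{lem}[Virial inequality]
\label{lem:virial}
Assume that $|x|^{7/8}u(s)\in L^2(\R^n)$ for some $s\in[0,1]$. Let $R\geq1$ and $K=K(R)\leq1$. Then $y$ is continuous on $[0,1]$, both $y$ and $z$ are in $W^{1,1}(0,1)$, and almost everywhere
\begin{align*}
|y'-z|\leq2Ky,\qquad z^2\leq CyG,\qquad z'\geq G-CK^2y-CR^{-2}m(\cdot,R).
\end{align*}
\end{lem}

\begin{proof}
Lemma \ref{lem:mass} with $\omega=\min\{(1+|x|)^{7/8},j\}$ and $j\rightarrow\infty$ shows that $|x|^{7/8}u(t)$ is bounded in $L^2$, uniformly in $t$. Since $u\in C([0,1];L^2)$, the function $y$ is continuous. We test \eqref{eq:mass} with $\psi(x)\zeta(x/r)$, where $\zeta\in C_c^\infty(\R^n)$ equals one near zero, and \eqref{eq:momentum} with the gradient of this function. For fixed $R$ this gradient is $O(|x|^{1/2})$ and the derivatives of orders two to four are bounded, uniformly in $r\geq1$. As $e(u)$ is integrable, dominated convergence for $r\rightarrow\infty$ yields
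\begin{align*}
y'&=z+2\int\psi\,|u|^2\Imm V\,dx,\\
z'&=G+\int\Big(2\nabla^2\psi\,\nabla u\cdot\nabla\bar u+4\Ree(\overline{Vu}\,\nabla\psi\cdot\nabla u)+\big(2\D\psi\Ree V-\D^2\psi\big)|u|^2\Big)dx.
\end{align*}
The three inequalities follow from \eqref{eq:psi} and the Cauchy--Schwarz and Young inequalities.
\end{proof}

\subsection{Small tails vanish}
The two lemmas can be combined in an iteration of De Giorgi type.

\begin{prop}
\label{prop:small}
There is $\epsilon_*=\epsilon_*(n,q)>0$ such that
\begin{align*}
\limsup_{R\rightarrow\infty}R^{\bar\kappa}\int_0^1m(t,R)\,dt<\epsilon_*
\end{align*}
implies $u\equiv0$.
\end{prop}

\begin{proof}
Since $\bar\kappa\geq2>\frac74$, the assumption of Lemma \ref{lem:virial} holds for almost every $s$. Fix $R_0\geq1$ such that $K(R_0)\leq1$ and $R^{\bar\kappa}\int_0^1m(t,R)dt\leq\epsilon_*$ for $R\geq R_0$. Starting from $t_0=0$, define
\begin{align*}
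\lambda_k:=2^{-k-2},\qquad t_{k+1}:=t_k+2\lambda_k^2,\qquad R_{k+1}:=(1+2\lambda_k)R_k,\qquad I_k:=(t_k,1-t_k).
\end{align*}
Then $t_k<\frac16$ and $R_k<3R_0$. We estimate
\begin{align*}
\epsilon_k:=\sup_{R\geq R_k}R^{\bar\kappa}\int_{I_k}m(t,R)\,dt.
\end{align*}

\emph{Step 1: The energy in an annulus.} Let $R\geq R_k$ and $\lambda=\lambda_k$. Choose $\zeta\in C_c^\infty(I_k;[0,1])$ with $|\zeta'|\leq C\lambda^{-2}$ which equals one on the $\lambda^2$-neighbourhood $I_{k+1}^+$ of $I_{k+1}$. By Lemma \ref{lem:virial},
\begin{align*}
\int\zeta^2G\,dt\leq C\int\zeta|\zeta'|(yG)^{1/2}dt+C\int_{I_k}\big(y+m(t,R)\big)dt.
\end{align*}
Young's inequality and \eqref{eq:dyadic} give $\int\zeta^2G\,dt\leq C\lambda^{-4}\epsilon_kR^{-\bar\kappa}$. On $\{(1+\lambda)R<|x|<4R\}$ all eigenvalues of $\nabla^2\psi$ are at least $c\lambda^5R^{-2}$. Therefore
\begin{align}
\label{eq:Cacc}
\int\limits_{I_{k+1}^+}\ \int\limits_{(1+\lambda)R<|x|<4R}\big(|u|^2+R^{-2}e(u)\big)dx\,dt\leq C\lambda^{-9}\epsilon_kR^{-\bar\kappa}.
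\end{align}

\emph{Step 2: Iteration.} Let $R':=(1+2\lambda)R$. We apply Lemma \ref{lem:shell} with $L=R$, $I=I_{k+1}$ and $\Omega=\{R'<|x|<2R'\}$. The set $\Omega^+$ lies in the annulus of \eqref{eq:Cacc}, and hence
\begin{align*}
\int\limits_{I_{k+1}}\ \int\limits_{R'<|x|<2R'}|u|^2dx\,dt\leq C^{k+1}\epsilon_k^{1+\theta}(R')^{-\bar\kappa}.
\end{align*}
This holds for every $R'\geq R_{k+1}$. Summing over dyadic annuli, we obtain $\epsilon_{k+1}\leq C_1^{k+1}\epsilon_k^{1+\theta}$ with $C_1=C_1(n,q)>1$. For $\epsilon_*:=C_1^{-1/\theta-1/\theta^2}$ induction gives $\epsilon_k\leq\epsilon_*C_1^{-k/\theta}$. Thus $u$ vanishes on $(\frac16,\frac56)\times\{|x|>3R_0\}$, and Lemma \ref{lem:compact} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}(a)}
\label{sec:nonexistence}
In the situations of Theorem \ref{thm:exist}(a) we have $\kappa\leq2$. We show that whenever $\kappa\leq2$, the hypothesis of Proposition \ref{prop:small} is automatically satisfied.

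\begin{proof}[Proof of Theorem \ref{thm:exist}(a)]
Let
\begin{align*}
N(r):=\sup_{t\in[0,1]}m(t,r),\qquad E(r):=\int_0^1\int_{|x|>r}e(u)\,dx\,dt.
\end{align*}
Both tend to zero as $r\rightarrow\infty$; for $N$ this follows from the compactness of $u([0,1])$ in $L^2$. Suppose that $1\leq L\leq r$ and $K(r)\leq1$. We use Lemma \ref{lem:shell} with $\lambda=\frac12$, $I=(\frac14,\frac34)$ and $\Omega=\{|x|>r+L\}$. As $\bar\kappa=2$, there is a time $s\in I$ with
\begin{align*}
L^2m(s,r+L)\leq C\big(L^2N(r)+E(r)\big)^{1+\theta}.
\end{align*}
Next we apply Lemma \ref{lem:mass} with a function $0\leq\omega\leq1$ which vanishes on $B_{r+L}$, equals one outside $B_{r+2L}$ and satisfies $|\nabla\omega|\leq1/L$. We find
\begin{align}
\label{eq:outward}
(2L)^2N(r+2L)\leq C_2\big(L^2N(r)+E(r)\big)^{1+\theta}+C_2E(r)
\end{align}
with $C_2=C_2(n,q)$.

Let $\epsilon\in(0,1)$ be so small that $C_2(2\epsilon)^{1+\theta}+C_2\epsilon^2\leq\epsilon$. Choose $r_0\geq1$ with $K(r_0)\leq1$, $N(r_0)\leq\epsilon$ and $E(r_0)\leq\epsilon^2$, and put $r_j:=r_0+2^{j+1}-2\geq2^j$. Using \eqref{eq:outward} with $r=r_j$ and $L=2^j$, we obtain $4^jN(r_j)\leq\epsilon$ for all $j$ by induction. Since $N$ is non-increasing, $\limsup_{r\rightarrow\infty}r^2N(r)\leq16\epsilon$. As $\epsilon$ can be taken arbitrarily small, Proposition \ref{prop:small} gives $u\equiv0$.
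\end{proof}

\subsection{Proof of Theorem \ref{thm:UCP}}
It remains to carry the decay from the two end points to the intermediate times. For exponential weights and superlinear equations the corresponding step goes back to \cite{KPV03}.

\begin{proof}[Proof of Theorem \ref{thm:UCP}]
By Section \ref{sec:nonexistence} we may assume that $\kappa=\bar\kappa>2$. Then \eqref{eq:decay} implies the assumption of Lemma \ref{lem:virial} with $s=0$. By \eqref{eq:dyadic} we also have $y(0)+y(1)\leq Cc_0R^{-\kappa}$ for all large $R$. With $\zeta(t):=t(1-t)$, two integrations by parts and Lemma \ref{lem:virial} give
\begin{align*}
2\int_0^1y\,dt-y(0)-y(1)=\int_0^1\zeta'y'\,dt
&\leq-\int_0^1\zeta z'\,dt+2K(R)\int_0^1y\,dt\\
&\leq CK(R)\int_0^1y\,dt+CR^{-2}\int_0^1m(t,R)\,dt.
\end{align*}
For large $R$ the term containing $K(R)$ can be absorbed. In view of \eqref{eq:dyadic}, the locally bounded function $Y(R):=R^\kappa\int_0^1m(t,R)dt$ then satisfies
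\begin{align*}
Y(2R)\leq Cc_0+CR^{-2}Y(R)\leq Cc_0+\tfrac12Y(R)
\end{align*}
for all large $R$. Iterating, we obtain $\limsup_{R\rightarrow\infty}Y(R)\leq2Cc_0$. If $c_0=c_0(n,q)$ is small enough, Proposition \ref{prop:small} shows that $u\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}(b)}
\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}(b)]
Here $q>1$. We replace $f_q$ by the globally Lipschitz function $f^\epsilon(z):=(\epsilon+|z|^2)^{(q-2)/2}z$. The resulting equation has a unique solution $u^\epsilon\in C([0,T];H^1)$ with $u^\epsilon(0)=u_0$, which conserves the energy
\begin{align*}
\frac12\|\nabla u^\epsilon\|^2-\frac1q\int\big((\epsilon+|u^\epsilon|^2)^{q/2}-\epsilon^{q/2}\big)dx,
\end{align*}
see \cite[Section 3.3]{C03}. By uniqueness, $u^\epsilon$ is radial if $u_0$ is. The last integrand lies between $0$ and $|u^\epsilon|^q$. Let $X(t):=\|(1+|x|)u^\epsilon(t)\|$. Since $\frac{2q}{2-q}>n$, H\"older's inequality gives $\|u^\epsilon(t)\|_{L^q}\leq CX(t)$. Together with \eqref{eq:mass_ode}, which holds for $u^\epsilon$ with $k=0$ and with truncations of $1+|x|$ as weights, this yields
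\begin{align*}
X(t)\leq X(0)+2\int_0^t\|\nabla u^\epsilon(s)\|\,ds,\qquad\|\nabla u^\epsilon(t)\|\leq\|\nabla u_0\|+CX(t)^{q/2}.
\end{align*}
As $q<2$, both quantities are bounded on $[0,T]$, uniformly in $\epsilon$. Hence all $u^\epsilon(t)$ lie in a fixed compact subset of $L^2(\R^n)$. Moreover $|f^\epsilon(z)|\leq|z|^{q-1}$, so $\p_tu^\epsilon$ is bounded in $L^\infty(0,T;H^{-1}(B_r))$ for every $r$. By the Arzel\`a--Ascoli theorem, along a sequence $\epsilon\rightarrow0$ we have $u^\epsilon\rightarrow u$ in $C([0,T];L^2)$, and thus $f^\epsilon(u^\epsilon)\rightarrow f_q(u)$ in $L^1_{loc}$. The limit belongs to $L^\infty(0,T;H^1\cap L^q)$ and is the desired solution.
\end{proof}

\section{The Non-Concentration Estimate}
\label{sec:local}

We now prove Theorem \ref{thm:local}. We again use the identity \eqref{eq:identity}, this time with a weight which depends on the solution.

\subsection{The Monge--Amp\`ere weight}
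Let
\begin{align*}
\T:=(\R/2\Z)\times(\R/2L\Z)^d,\qquad A_0:=\operatorname{diag}(1,L^{-2},\dots,L^{-2})\in\R^{(1+d)\times(1+d)}.
\end{align*}
We rely on the solvability of the periodic Monge--Amp\`ere equation.

\begin{prop}[\cite{L90}, see also \cite{CL04}]
\label{prop:Li}
Let $\sigma\in C^\infty(\T)$ be positive, and let $\mu>0$ be the constant for which $\mu\sigma$ has mean value $\det A_0$. Then there is $\phi\in C^\infty(\T;\R)$ such that $A:=A_0+D^2\phi$ is positive definite and $\det A=\mu\sigma$.
\end{prop}

We denote the spatial block of $A$ and its trace by
\begin{align*}
H:=L^{-2}\mathrm{Id}+\nabla^2\phi,\qquad a:=\tr H>0.
\end{align*}
On every line in the direction $x_j$, the function $\p_j\phi$ is $2L$-periodic, has a zero, and has derivative at least $-L^{-2}$. Arguing in the same way in $t$, we obtain
\begin{align}
\label{eq:grad}
|\p_t\phi|\leq2,\qquad|\p_j\phi|\leq2/L.
\end{align}

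The next lemma controls the fourth order term in $\B$. Its sign is obtained by differentiating the Monge--Amp\`ere equation; a computation of a similar kind underlies the $BV$ estimates for optimal transport in \cite{DMSV16}.

\begin{lem}
\label{lem:MA}
In the setting of Proposition \ref{prop:Li} let $\mathcal F:=\int_\T\sigma^{-1}H\nabla\sigma\cdot\nabla\sigma$. There are constants $c_1\in(0,1)$ and $C$, depending only on $d$, such that
\begin{align*}
\int\limits_\T\sigma\D^2\phi+c_1L^2\int\limits_\T\sigma a^3\leq(1-c_1)\mathcal F+CL^{-4}\int\limits_\T\sigma.
\end{align*}
\end{lem}

\begin{proof}
\emph{Step 1: The sign.} Let $(A^{\alpha\beta}):=A^{-1}$ and consider the symmetric matrices $S_j:=A^{-1/2}(\p_jA)A^{-1/2}$. Differentiating $\log\det A=\log\sigma+\log\mu$ in the space variables gives
\begin{align*}
\p_j\log\sigma=\tr S_j,\qquad\p_j\p_k\log\sigma=A^{\alpha\beta}\p_\alpha\p_\beta H_{jk}-\tr(S_jS_k).
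\end{align*}
We multiply the second identity by $\sigma H_{jk}$ and integrate. The left hand side becomes
\begin{align*}
\int H_{jk}\p_j\p_k\sigma-\mathcal F=\int\sigma\D^2\phi-\mathcal F.
\end{align*}
The matrix $\mu\sigma A^{-1}$ is the cofactor matrix of $A$, which is locally a Hessian. Hence $\p_\alpha(\sigma A^{\alpha\beta})=0$, and an integration by parts gives
\begin{align*}
\int\sigma\D^2\phi=\mathcal F-\mathcal G-\int\sigma H_{jk}\tr(S_jS_k),\qquad\mathcal G:=\int\sigma A^{\alpha\beta}\p_\alpha H_{jk}\,\p_\beta H_{jk}\geq0.
\end{align*}
Every symmetric matrix $S$ of size $d+1$ satisfies $(\tr S)^2\leq(d+1)\tr(S^2)$. Diagonalizing $H$ at a given point, we see that $(d+1)H_{jk}\tr(S_jS_k)\geq\sigma^{-2}H\nabla\sigma\cdot\nabla\sigma$. Therefore
\begin{align}
\label{eq:sign}
\int\sigma\D^2\phi\leq\mathcal F-\frac{1}{d+1}(\mathcal F+\mathcal G).
\end{align}

\emph{Step 2: The gain.} For $\xi=(\xi_0,\xi')\in\R^{1+d}$ the Cauchy--Schwarz inequality gives
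\begin{align*}
|\xi'|^4=\big(\xi\cdot(0,\xi')\big)^2\leq(A^{-1}\xi\cdot\xi)(H\xi'\cdot\xi')\leq(A^{-1}\xi\cdot\xi)\,a|\xi'|^2.
\end{align*}
Thus $\mathcal G\geq\int\sigma a^{-1}|\nabla H|^2$. Moreover $|H^2\nabla\sigma|^2\leq a^3H\nabla\sigma\cdot\nabla\sigma$. Using \eqref{eq:grad}, we obtain
\begin{align*}
\int\sigma\big(\tr(H^3)-L^{-2}\tr(H^2)\big)&=-\int\p_j\phi\;\p_k\big(\sigma(H^2)_{jk}\big)\\
&\leq\frac CL\int\big(|H^2\nabla\sigma|+\sigma a|\nabla H|\big)
\leq\frac CL\Big(\int\sigma a^3\Big)^{1/2}(\mathcal F+\mathcal G)^{1/2}.
\end{align*}
Since $\tr(H^3)\geq d^{-2}a^3$ and $\tr(H^2)\leq a^2$, Young's inequality yields
\begin{align*}
L^2\int\sigma a^3\leq C(\mathcal F+\mathcal G)+CL^{-4}\int\sigma.
\end{align*}
Adding a small multiple of this to \eqref{eq:sign} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
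We may assume that $\E>0$. All constants depend only on $d$, $q$ and $\Lambda$.

\medskip
\emph{Step 1: Localization and choice of the weight.} Choose $\chi,\chi_1\in C_c^\infty(Q;[0,1])$ with $\chi=1$ on $Q'$ and $\chi_1=1$ on $\supp\chi$, both of them fixed functions of $(t,x/L)$. Let $w:=\chi u$. The function $g$ of Lemma \ref{lem:identity} is
\begin{align*}
g=2b\cdot\nabla u+b_0u,\qquad b:=\nabla\chi-\tfrac12\chi W,\qquad b_0:=\chi V+i\p_t\chi+\D\chi.
\end{align*}
Here $b$ is smooth and real, and $L|b|+L^2|\nabla b|+|b_0|\leq C$. Consequently
\begin{align}
\label{eq:basic}
\|w\|^2+L^{-2}\|\nabla w\|^2+\|g\|^2\leq C\E.
\end{align}

We regard functions with compact support in $Q$ as functions on $\T$. Let $0<\delta\leq\E/|\T|$, let $\eta_\delta$ be an even, nonnegative mollifier in $(t,x)$, and put
\begin{align*}
\rho_\delta:=\eta_\delta*|w|^2,\qquad p_\delta:=\eta_\delta*(\chi^2|u|^q),\qquad\sigma:=\rho_\delta+\delta.
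\end{align*}
Let $\mu,\phi,A,H,a$ be associated with $\sigma$ by Proposition \ref{prop:Li}. Since $\int_\T\sigma\leq2\E$ and $|\T|=2^{d+1}L^d$, we have
\begin{align}
\label{eq:mu}
\mu\geq(L^d\E)^{-1}.
\end{align}
Our weight is $\Phi:=\eta_\delta*\phi$, which also satisfies \eqref{eq:grad}. We write $\tilde A,\tilde H,\tilde a$ for the convolutions of $A,H,a$ with $\eta_\delta$. Then $D^2\Phi=\tilde A-A_0$ and $\D\Phi=\tilde a-dL^{-2}$. By \eqref{eq:identity}, \eqref{eq:grad} and \eqref{eq:basic},
\begin{align}
\label{eq:start}
\mathcal I:=\int\big(\tilde AZw\cdot\overline{Zw}-|w|^2\D^2\Phi+c_q\tilde a\chi^2|u|^q\big)\leq C\E-2\int\D\Phi\,\Ree(\bar gw).
\end{align}

\medskip
\emph{Step 2: The error term.} We have no pointwise bound on $\nabla^2\Phi$ which is uniform in $\delta$. However, $|\nabla^2\Phi|\leq C(\tilde a+L^{-2})$ because $\tilde H$ is positive definite, and by \eqref{eq:grad}
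\begin{align}
\label{eq:trace}
\int\limits_{\supp\chi}\tilde a|u|^2\leq\int\tilde a\chi_1|u|^2=dL^{-2}\int\chi_1|u|^2-\int\nabla\Phi\cdot\nabla(\chi_1|u|^2)\leq C\E.
\end{align}
We have $\Ree(\bar gw)=\chi b\cdot\nabla|u|^2+\chi|u|^2\Ree b_0$. The rows of the matrix $P:=(\D\Phi)\mathrm{Id}-\nabla^2\Phi$ are divergence free, so
\begin{align*}
\int\D\Phi\;\chi b\cdot\nabla|u|^2=\int\nabla^2\Phi\,b\cdot\chi\nabla|u|^2-\int P_{jk}\,\p_k(\chi b_j)|u|^2.
\end{align*}
In the first integral on the right we insert $\chi\nabla|u|^2=2|u|\nabla|w|-2|u|^2\nabla\chi$ and $\nabla^2\Phi=\tilde H-L^{-2}\mathrm{Id}$. With \eqref{eq:basic}, \eqref{eq:trace} and the Cauchy--Schwarz inequality for $\tilde H$, we arrive at
\begin{align}
\label{eq:error}
\Big|\int\D\Phi\,\Ree(\bar gw)\Big|\leq C\E+2\int|u|\,\big|\tilde Hb\cdot\nabla|w|\big|\leq C\E+C(\E\mathcal K)^{1/2},
\end{align}
where
\begin{align*}
\mathcal K:=4\int\tilde H\nabla|w|\cdot\nabla|w|<\infty.
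\end{align*}

\medskip
\emph{Step 3: The main term.} Let $J=2\Imm(\bar w\nabla w)$. At points where $w\neq0$,
\begin{align*}
\frac{\bar w}{|w|}Zw=\Big(|w|,\frac{J}{|w|}\Big)-2i\,(0,\nabla|w|),
\end{align*}
while $Zw$ and $\nabla|w|$ vanish almost everywhere on $\{w=0\}$. For $\xi=(\xi_0,\xi')\in\R^{1+d}$, minimizing in $\xi'$ gives
\begin{align*}
A\xi\cdot\xi\geq\frac{\det A}{\det H}\,\xi_0^2\geq\mu\sigma a^{-d}\xi_0^2,
\end{align*}
and hence $\tilde A\xi\cdot\xi\geq\mu\,\xi_0^2\;\eta_\delta*(\sigma a^{-d})$. Since $\tilde A$ is real and symmetric, $\eta_\delta$ is even and $\sigma\geq\rho_\delta$, it follows that
\begin{align}
\label{eq:kinetic}
\int\tilde AZw\cdot\overline{Zw}\geq\mathcal K+\mu\int\rho_\delta^2a^{-d}.
\end{align}

From $\nabla\sigma=2\eta_\delta*(|w|\nabla|w|)$ and the Cauchy--Schwarz inequality we get the matrix inequality
\begin{align*}
\sigma^{-1}\nabla\sigma\otimes\nabla\sigma\leq4\eta_\delta*(\nabla|w|\otimes\nabla|w|).
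\end{align*}
Contracting with $H$ and integrating shows that $\mathcal F\leq\mathcal K$. Also $\int|w|^2\D^2\Phi=\int\sigma\D^2\phi$, because $\D^2\phi$ has mean zero. Lemma \ref{lem:MA} and \eqref{eq:kinetic} therefore give
\begin{align*}
\mathcal I\geq c_1\mathcal K+\int\big(\mu\rho_\delta^2a^{-d}+c_1L^2\rho_\delta a^3+c_qp_\delta a\big)-C\E.
\end{align*}
We combine this with \eqref{eq:start} and \eqref{eq:error}, and absorb $(\E\mathcal K)^{1/2}$ by Young's inequality. Using \eqref{eq:mu} and adding the bound $L^{-2}\int p_\delta\leq\E$, we obtain
\begin{align}
\label{eq:four}
\int\limits_\T\Big(\frac{\rho_\delta^2}{L^d\E\,a^{d}}+L^2\rho_\delta a^3+p_\delta a+L^{-2}p_\delta\Big)\leq C\E.
\end{align}

\medskip
\emph{Step 4: Eliminating the weight.} Let
\begin{align*}
\nu:=\tfrac13\max\{d-\gamma,0\},\qquad\theta:=\frac{1}{1+\nu+\gamma},
\end{align*}
so that $\kappa_d=2\gamma-d+4\nu$. The four numbers
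\begin{align*}
\theta,\qquad\theta\nu,\qquad\theta(d-3\nu),\qquad\theta(\gamma-d+3\nu)
\end{align*}
are nonnegative and add up to one. The integrand in \eqref{eq:four} dominates the geometric mean of its four terms with these exponents. In this mean the powers of $a$ cancel, and the power of $L$ is $-\theta\kappa_d$. Hence
\begin{align*}
\int\limits_\T\big(\rho_\delta^{2+\nu}p_\delta^{\gamma}\big)^\theta\leq C\E\,(L^{\kappa_d}\E)^\theta.
\end{align*}
As $\delta\rightarrow0$, the integrand converges almost everywhere in $Q'$ to $|u|^{\theta(4+2\nu+q\gamma)}$. This equals $|u|^2$, since $q\gamma=2\gamma-2$. Fatou's lemma concludes the proof.
\end{proof}

\begin{thebibliography}{DMSV16}

\bibitem[AB20]{AB20}
V.~Arya and A.~Banerjee.
\newblock Strong backward uniqueness for sublinear parabolic equations.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 27, 2020.

\bibitem[BD12]{BD12}
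P.~B\'egout and J.~I. D\'iaz.
\newblock Localizing estimates of the support of solutions of some nonlinear Schr\"odinger equations -- the stationary case.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29, 2012. arXiv:1012.1729.

\bibitem[BD14]{BD14}
P.~B\'egout and J.~I. D\'iaz.
\newblock Self-similar solutions with compactly supported profile of some nonlinear Schr\"odinger equations.
\newblock {\em Electron. J. Differential Equations}, 2014. arXiv:1301.0715.

\bibitem[BD25]{BD25}
P.~B\'egout and J.~I. D\'iaz.
\newblock Solutions with expanding compact support of saturated Schr\"odinger equations: self-similar solutions.
\newblock arXiv:2506.04691, 2025.

\bibitem[BM20]{BM20}
A.~Banerjee and R.~Manna.
\newblock Space like strong unique continuation for sublinear parabolic equations.
\newblock {\em J. Lond. Math. Soc.}, 102, 2020.

\bibitem[Bou97]{B97}
J.~Bourgain.
\newblock On the compactness of the support of solutions of dispersive equations.
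\newblock {\em Internat. Math. Res. Notices}, 1997.

\bibitem[Caz03]{C03}
T.~Cazenave.
\newblock {\em Semilinear Schr\"odinger equations}.
\newblock Courant Lecture Notes in Mathematics 10, 2003.

\bibitem[CL04]{CL04}
L.~Caffarelli and Y.~Y. Li.
\newblock A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 21, 2004.

\bibitem[DMSV16]{DMSV16}
G.~De~Philippis, A.~R. M\'esz\'aros, F.~Santambrogio, and B.~Velichkov.
\newblock BV estimates in optimal transportation and applications.
\newblock {\em Arch. Ration. Mech. Anal.}, 219, 2016.

\bibitem[EKPV08]{EKPV08}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock Hardy's uncertainty principle, convexity and Schr\"odinger evolutions.
\newblock {\em J. Eur. Math. Soc.}, 10, 2008.

\bibitem[EKPV10]{EKPV10}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega.
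\newblock The sharp Hardy uncertainty principle for Schr\"odinger evolutions.
\newblock {\em Duke Math. J.}, 155, 2010.

\bibitem[EKPV12]{EKPV12}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock Uniqueness properties of solutions to Schr\"odinger equations.
\newblock {\em Bull. Amer. Math. Soc.}, 49, 2012. arXiv:1110.4873.

\bibitem[Gla77]{G77}
R.~T. Glassey.
\newblock On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations.
\newblock {\em J. Math. Phys.}, 18, 1977.

\bibitem[HP85]{HP85}
M.~A. Herrero and M.~Pierre.
\newblock The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$.
\newblock {\em Trans. Amer. Math. Soc.}, 291, 1985.

\bibitem[IK04]{IK04}
A.~D. Ionescu and C.~E. Kenig.
\newblock $L^p$ Carleman inequalities and uniqueness of solutions of nonlinear Schr\"odinger equations.
\newblock {\em Acta Math.}, 193, 2004.

\bibitem[JPR26]{JPR26}
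T.~S. Jensen, D.~Pilod, and J.~P.~G. Ramos.
\newblock Discrete unique continuation for Schr\"odinger equations.
\newblock arXiv:2611.17073, 2026.

\bibitem[KPV03]{KPV03}
C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock On unique continuation for nonlinear Schr\"odinger equations.
\newblock {\em Comm. Pure Appl. Math.}, 56, 2003.

\bibitem[KR22]{KR22}
C.~Kehle and J.~P.~G. Ramos.
\newblock Uniqueness of solutions to nonlinear Schr\"odinger equations from their zeros.
\newblock arXiv:2201.05109, 2022.

\bibitem[Li90]{L90}
Y.~Y. Li.
\newblock Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type.
\newblock {\em Comm. Pure Appl. Math.}, 43, 1990.

\bibitem[R\"ul18]{R18}
A.~R\"uland.
\newblock Unique continuation for sublinear elliptic equations based on Carleman estimates.
\newblock {\em J. Differential Equations}, 265, 2018. arXiv:1801.05563.

\bibitem[Ser18]{S18}
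D.~Serre.
\newblock Divergence-free positive symmetric tensors and fluid dynamics.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35, 2018.

\bibitem[ST18]{ST18}
N.~Soave and S.~Terracini.
\newblock The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem.
\newblock {\em Adv. Math.}, 334, 2018. arXiv:1802.02089.

\bibitem[SW18]{SW18}
N.~Soave and T.~Weth.
\newblock The unique continuation property of sublinear equations.
\newblock {\em SIAM J. Math. Anal.}, 50, 2018. arXiv:1707.07463.

\bibitem[V\'az92]{V92}
J.~L. V\'azquez.
\newblock Nonexistence of solutions for nonlinear heat equations of fast-diffusion type.
\newblock {\em J. Math. Pures Appl.}, 71, 1992.

\bibitem[Zha97]{Z97}
B.-Y. Zhang.
\newblock Unique continuation properties of the nonlinear Schr\"odinger equation.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 127, 1997.

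\end{thebibliography}

\end{document}
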